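\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hnorm}[1]{\lvert #1\rvert_2}
\newcommand{\snorm}[1]{\lVert #1\rVert_{\mathcal S}}
\DeclareMathOperator{\dist}{dist}

\title[The FPP for Every Equivalent Norm]{An Unbounded Convex Set with the Fixed Point Property for Every Equivalent Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47H10, 46B03; Secondary 46B20, 47H09, 47B10}
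\keywords{nonexpansive mapping, unbounded convex set, renorming, Ray's theorem, Schatten class, unique continuation}

\begin{document}

\begin{abstract}
There is a separable reflexive Banach space containing an unbounded closed convex set that keeps the fixed point property for nonexpansive mappings under every equivalent norm. Hence Ray's theorem fails in every renorming of this space, of $C[0,1]$ and of $\ell_\infty$. The proof linearizes nonexpansive mappings to operators that act on a Hilbertian subspace as scalars plus Schatten class operators. This yields a unique continuation principle at infinity, which rules out unbounded orbits.
\end{abstract}

\maketitle

\section{Introduction}

A self-mapping $T$ of a subset $C$ of a Banach space is \emph{nonexpansive} if $\norm{Tx-Ty}\le\norm{x-y}$ on $C$. The set has the \emph{fixed point property} when no such mapping is fixed point free. Both notions refer to the given norm.

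For bounded sets, the norm has turned out to matter less than the classical theory suggests. Kirk's theorem \cite{Kirk1965} requires normal structure, which a renorming can destroy. A recent preprint of OpenAI \cite{OpenAI} asserts, however, that bounded closed convex subsets of a reflexive space have the fixed point property in every norm. Barroso \cite{Barroso} obtains the same conclusion for weakly compact convex subsets of $c_0$.

For unbounded sets the classical results are negative. By Ray's theorem \cite{Ray,Sine}, no unbounded closed convex subset of a Hilbert space has the property, and the same holds in $c_0$ \cite{Dominguez}. Kirk asked whether an unbounded example exists in any Banach space \cite[Question~XV]{Kirk2015}. Jap\'on and Laguna-Ricart \cite{JL} recently found one in a renorming of $\ell_2$, by means of the localization theorem of Kirk and Ray \cite{KirkRay}.

Their norm is fitted to their set, and by Ray's theorem the set loses the property once the Hilbert norm is restored. This leaves the isomorphic form of Kirk's question: can the fixed point property of an unbounded set survive every renorming? If not, then in view of \cite{OpenAI} the bounded sets would be exactly the closed convex subsets of a reflexive space that have the property in all equivalent norms.

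We show that it can. The set is a coordinate box
\[
 C=\{x\in X:|b_\alpha^*(x)|\le\rho_\alpha\text{ for all }\alpha\},
\]
which is very wide along a Hilbertian subspace $H$ and very thin across it. This shape forces averaged derivatives of nonexpansive mappings to leave $H$ almost invariant. The space $X$ is built so that an operator leaving $H$ invariant is almost scalar on $H$. Together, these facts make rescaled limits of nonexpansive mappings too rigid to let an orbit escape.

\begin{theorem}\label{thm:main}
There are a separable reflexive Banach space $X$ and an unbounded closed convex set $C\subseteq X$ with the following property. If $T\colon C\to C$ is nonexpansive for some equivalent norm on $X$, then $T$ has a fixed point.
\end{theorem}

Every space containing an isomorphic copy of $X$ inherits such a set, so we obtain the following.

\begin{corollary}
None of the spaces $X$, $C[0,1]$ and $\ell_\infty$ has an equivalent norm in which every closed convex set with the fixed point property is bounded.
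\end{corollary}

The proof does not use \cite{OpenAI}, but several of its techniques have a history. Gluing superspaces along a subspace is the method of Kisliakov and Pisier \cite{Pisier}, and lacunary exponents are familiar from work on the approximation property \cite{Szankowski}. The passage from almost commuting to almost scalar operators is in the spirit of Voiculescu \cite{Voiculescu}. Linearization by averaging is due to Lindenstrauss \cite{Lindenstrauss}. The use of diametral sequences in Section~\ref{sec:bounded} is related to arguments in \cite{Lin,Barroso}. The resolvent estimates in Section~\ref{sec:proof} follow Kohlberg and Neyman \cite{KN}; see also Reich \cite{Reich}.

Scalars are real throughout. A functional $g$ \emph{norms} $u$ if $\norm g=1$ and $g(u)=\norm u$.

\section{A principle for linear contractions}

Hilbert norms are denoted by $\hnorm\cdot$. Fix $q=8^8$. For an operator $S$ between Hilbert spaces, put
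\[
 s_k(S)=\sup_{\dim V=k}\ \min_{x\in V,\ \hnorm x=1}\hnorm{Sx},
 \qquad \snorm S=\Bigl(\sum_k s_k(S)^q\Bigr)^{1/q}.
\]
Thus $\snorm\cdot$ is the norm of the Schatten class $\mathcal S$ of order $q$. Since $q\ge2$, we have $\sum_i\hnorm{Su_i}^q\le\snorm S^q$ for every orthonormal family $(u_i)$.

Let $Y$ be an infinite-dimensional closed subspace of a Banach space $X$, equipped with an equivalent Hilbert norm. A \emph{$Y$-contraction} is a linear operator $B$ on $X$ with $\norm B\le1$ and $BY\subseteq Y$. We call $Y$ \emph{$\Gamma$-rigid} if for each $Y$-contraction $B$ there is a scalar $c(B)$ such that
\[
 N(B):=c(B)I-B|_Y\quad\text{satisfies}\quad\snorm{N(B)}\le\Gamma .
\]
The scalar is the image of $B|_Y$ in the Calkin algebra. So it depends linearly and multiplicatively on $B$, and $|c(B)|\le1$. Put $\eta(B)=1-c(B)$, so that $I-B=\eta(B)I+N(B)$ on $Y$.

In this section $Y$ is $\Gamma$-rigid and $\kappa=\lceil(4\Gamma)^q\rceil$.

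\begin{lemma}\label{lem:resolvent}
Let $B$ be a $Y$-contraction, $N=N(B)$ and $\eta=\eta(B)$. Then $s_\kappa(N)\le2\eta$, and for every subspace $V\subseteq Y$,
\[
 \snorm{N|_V}\le2\Gamma\bigl(2\eta+s_1(N|_V)\bigr).
\]
\end{lemma}

\begin{proof}
Let $t>\eta$. The Neumann series shows that $R=t((t+1)I-B)^{-1}$ is a $Y$-contraction. Its scalar is $c=t/(t+\eta)\ge1/2$, and on $Y$ we have
\[
 cN=N(R)\bigl((t+\eta)I+N\bigr).
\]
Letting $t\downarrow\eta$ gives the second assertion. The last factor is injective, and $s_\kappa(N(R))\le\Gamma\kappa^{-1/q}\le1/4$. Hence every $\kappa$-dimensional subspace of $Y$ contains a unit vector $x$ with $\frac12\hnorm{Nx}\le\frac14(2t+\hnorm{Nx})$, that is, $\hnorm{Nx}\le2t$.
\end{proof}

\begin{proposition}\label{prop:principle}
Let $(B_n)$ be $Y$-contractions, and let $(v_n)$, $(f_n)$ be weakly null sequences in the unit ball of $(Y,\hnorm\cdot)$. Then
\[
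 \limsup_n|\ip{N(B_n)v_n}{f_n}|\le2\kappa\limsup_n\eta(B_n).
\]
\end{proposition}

\begin{proof}
Write $N_n=N(B_n)$, and let $a$ be the left-hand side. After changing signs and passing to a subsequence, we may assume that
\[
 \ip{N_nv_n}{f_n}\to a,\qquad N_nv_n\rightharpoonup\psi,\qquad N_n^*f_n\rightharpoonup\varphi,
\]
and that $N_n\to N_\infty$ in the weak operator topology. Then $N_\infty\in\mathcal S$, so $N_\infty$ is compact.

Given $\eps>0$, we choose large indices $n_1<\dots<n_\kappa$ successively so that
\[
 |\ip{N_{n_l}v_{n_i}}{f_{n_h}}|<\eps\qquad\text{unless }l=i=h.
\]
To see that this is possible, let the largest of the three indices tend to infinity. If that index is not $n_l$, the expression tends to $0$, by weak convergence and the compactness of $N_{n_l}$. Otherwise it tends to one of $\ip{N_\infty v_{n_i}}{f_{n_h}}$, $\ip{\psi}{f_{n_h}}$, $\ip{v_{n_i}}{\varphi}$. All three are small once $n_1$ is large. We can also arrange that $|\ip{v_{n_i}}{v_{n_h}}|<\eps$ and $|\ip{f_{n_i}}{f_{n_h}}|<\eps$ for $i\ne h$.

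Let $B$ be the average of $B_{n_1},\dots,B_{n_\kappa}$. As $\eps\to0$ and $n_1\to\infty$, the matrix $(\ip{N(B)v_{n_i}}{f_{n_h}})$ tends to $(a/\kappa)I$. Thus $s_\kappa(N(B))\ge a/\kappa-o(1)$, and Lemma~\ref{lem:resolvent} completes the proof.
\end{proof}

\section{The space}

Let $G$ be the Hilbert space with orthonormal basis $(e_w)$ indexed by the finite words in $\{0,1\}$. Let $G_n$ be the closed span of the $e_w$ with $w$ of length at least $n$. Put
\[
 H=G\oplus_2G,\qquad Y_n=G_n\oplus_2G_n\quad(n\ge0).
\]
For $a\in\{0,1\}$, define isometries of $G$ by $U_ae_w=e_{aw}$ and $V_ae_w=e_{wa}$. Let $(D_k)_{k\ge1}$ run with period seven through the operators $H\to G$ given by
\[
 (x,y)\mapsto x\qquad\text{and}\qquad(x,y)\mapsto y-Ux,\quad U\in\{0,I,U_0,U_1,V_0,V_1\}.
\]
Put $H_k=\ker D_k$, and note that $\norm{D_k}\le\sqrt2$.

Let $p_k=2^{8^k}$ for $k\ge0$, and let $g$ be a standard Gaussian variable. For even $p$ one has $p/(2e)\le\norm g_{L_p}^2\le p$. Identify $H_k$ with a Gaussian subspace of $L_2[0,1]$. Dividing by $\norm g_{L_{p_k}}$ gives an isometric embedding $\gamma_k\colon H_k\to L_{p_k}$. Define $(X,\norm\cdot_0)$ as the quotient of
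\[
 \Bigl(H\oplus\bigoplus_{k\ge1}L_{p_k}\Bigr)_{\ell_2}
\]
by the closed span of the vectors $h-p_{k-1}\gamma_kh$, where $k\ge1$, $h\in H_k$, and $\gamma_kh$ lies in the summand $L_{p_k}$. The space $X$ is separable and reflexive. There are operators $\iota_k\colon L_{p_k}\to X$ with $\norm{\iota_k}\le p_{k-1}$ such that $\iota_k\gamma_kh$ is the class of $h$ for $h\in H_k$.

Suppose that $\pi\colon H\to\ell_2^m$ and $\pi_l\colon L_{p_l}\to\ell_2^m$ satisfy $\pi_l\gamma_l=\pi|_{H_l}$ for all $l$. Then $(h,(f_l))\mapsto\pi h+\sum_l\pi_lf_l/p_{l-1}$ defines an operator $\bar\pi$ on $X$, provided that the following bound is finite:
\begin{equation}\label{eq:extension}
 \norm{\bar\pi}\le\norm\pi+\sum_l\norm{\pi_l}/p_{l-1}.
\end{equation}
Taking $m=1$ and using the Hahn--Banach theorem, we get $\norm h_0\le\hnorm h\le2\norm h_0$ on $H$. We therefore regard $H$ as a subspace of $X$.

\begin{lemma}\label{lem:corner}
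There is a constant $\Gamma_0$ such that
\[
 \snorm{D_kB|_{H_k\cap Y_n}}\le\Gamma_0\norm B_0
\]
for all $k$ and $n$ and every operator $B$ on $X$ with $BY_n\subseteq Y_n$.
\end{lemma}

\begin{proof}
We first recall a standard estimate. Let $p$ be even, let $g_1,\dots,g_p$ be independent standard Gaussian variables, and let $A\colon L_p\to\ell_2$ be an operator. Put $y_j=Ag_j$ and $\Sigma=\sum_j\hnorm{y_j}^2$. The inequalities of H\"older and Khintchine give
\[
 \Sigma\le\Bigl\lVert\Bigl(\sum_jg_j^2\Bigr)^{1/2}\Bigr\rVert_{L_p}
 \Bigl\lVert\Bigl(\sum_j|A^*y_j|^2\Bigr)^{1/2}\Bigr\rVert_{L_{p'}}
 \le\sqrt{2p}\cdot\sqrt2\,\norm A\,\Sigma^{1/2}.
\]
Hence
\begin{equation}\label{eq:gauss}
 \sum_{j=1}^p\hnorm{Ag_j}^2\le8e\norm A^2\norm g_{L_p}^2 .
\end{equation}

Assume $\norm B_0=1$, and let $u_1,\dots,u_{p_k}$ be orthonormal in $H_k\cap Y_n$. Let $P$ be the orthogonal projection of $G$ onto a $p_k$-dimensional subspace containing all the $D_kBu_j$. Put $\pi=PD_k/\sqrt2$, and choose the operators $\pi_l$ as follows.
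\begin{itemize}
\item Take $\pi_k=0$. This is allowed because $\pi$ vanishes on $H_k$.
\item For $l<k$, use the orthogonal projection of $L_2$ onto the Gaussian copy of $H_l$. This gives $\norm{\pi_l}\le\sqrt{p_l}$.
\item For $l>k$, extend coordinate by coordinate. This gives $\norm{\pi_l}\le\sqrt{p_k}$.
\end{itemize}
By \eqref{eq:extension}, $\norm{\bar\pi}\le2p_{k-1}$. So $A=\bar\pi B\iota_k$ has norm at most $2p_{k-1}^2=2p_k^{1/4}$. Since $A\gamma_ku_j=\pi Bu_j$, inequality \eqref{eq:gauss} yields
\[
 \sum_j\hnorm{D_kBu_j}^2\le64e\,p_k^{1/2}.
\]
Thus the operator $S=D_kB|_{H_k\cap Y_n}$ satisfies $s_{p_k}(S)\le14p_k^{-1/4}$.

Now $S$ depends only on $k$ modulo $7$, and $p_{k+7}=p_k^{8^7}$. By monotonicity of the singular numbers, $s_m(S)=O(m^{-2/q})$ with an absolute constant.
\end{proof}

\begin{proposition}\label{prop:scalar}
There is a constant $\Gamma_1$ such that, whenever $n\ge0$ and $B$ is an operator on $X$ with $BY_n\subseteq Y_n$, some scalar $c$ satisfies
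\[
 \snorm{cI-B|_{Y_n}}\le\Gamma_1\norm B_0 .
\]
\end{proposition}

\begin{proof}
Write $B|_{Y_n}$ as a matrix $(B_{ij})$ of operators on $G_n$; adjoints below are taken in $G_n$. Let $\equiv$ denote equality up to an operator whose $\mathcal S$-norm is at most an absolute constant times $\norm B_0$. Applying Lemma~\ref{lem:corner} to the seven subspaces in turn gives
\[
 B_{12}\equiv0,\quad B_{21}\equiv0,\quad B_{22}\equiv B_{11}=:M,\quad MU_a\equiv U_aM,\quad MV_a\equiv V_aM.
\]
Consequently $U_a^*MU_b\equiv\delta_{ab}M\equiv V_a^*MV_b$.

Let $\Lambda S=\frac12(U_0^*SU_0+U_1^*SU_1)$. The ranges of $U_0$ and $U_1$ are orthogonal, so $\sum_a\snorm{U_a^*SU_a}^q\le\snorm S^q$. Hence $\Lambda$ has norm at most $2^{-1/q}<1$ on $\mathcal S$, and
\[
 M'=M-\sum_{k\ge0}\Lambda^k(M-\Lambda M)
\]
satisfies $M'\equiv M$ and $\Lambda M'=M'$.

Each $U_a$ commutes with each $V_b$. Therefore $V_a^*M'V_b-\delta_{ab}M'$ is an element of $\mathcal S$ fixed by $\Lambda$, and so it is zero. In particular, $M'$ is fixed by the analogue of $\Lambda$ built from $V_0,V_1$. The same argument then gives $U_a^*M'U_b=\delta_{ab}M'$. The entries $m(v,w)=\ip{M'e_w}{e_v}$ thus satisfy
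\[
 m(av,bw)=\delta_{ab}\,m(v,w)=m(va,wb)
\]
for all words $v,w$ of length at least $n$.

It follows that $m(v,v)=m(vw,vw)=m(w,w)$. If $v\ne w$, choose a word $u$ such that $vu$ and $wu$ have different letters in some position, followed in both words by at least $n$ further letters. Then $m(v,w)=m(vu,wu)=0$. Hence $M'$ is scalar.
\end{proof}

\section{The unbounded convex set}

Not every operator on $H$ extends to $X$, by Proposition~\ref{prop:scalar}, so $X/H$ is infinite-dimensional. It has a Markushevich basis \cite[\S1.f]{LT}. Lifting it gives biorthogonal $x_l\in X$ and $x_l^*\in H^\perp$, $l\ge1$, such that $H+\operatorname{span}\{x_l\}$ is dense and $\bigcap_l\ker x_l^*=H$.

Enumerate the natural orthonormal basis of $H$ as $(e_i)$, and extend its coordinate functionals to $e_i^*\in X^*$. Replace $x_l$ and $e_i^*$, simultaneously, by
\[
 x_l-\sum_{i\le l}e_i^*(x_l)e_i\qquad\text{and}\qquad e_i^*-\sum_{l<i}e_i^*(x_l)x_l^* .
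\]
The two systems then merge into one biorthogonal system $(b_\alpha,b_\alpha^*)$ with dense span. We rescale so that $\norm{x_l}_0=1$.

The \emph{level} $\ell(\alpha)\in\Z$ is $-l$ if $b_\alpha=x_l$, and is the length of the corresponding word if $b_\alpha=e_i$. For $j\in\Z$, let $Y_j$ be the closed span of the $b_\alpha$ of level at least $j$. It is also the common kernel of the $b_\alpha^*$ of level less than $j$, and for $j\ge0$ it is the space already defined. We give $Y_j$ the Hilbert norm in which its vectors $b_\alpha$ are orthonormal.

Put $\rho_j=4^{j^2}$ for $j\ge0$. The numbers $\rho_{-1},\rho_{-2},\dots>0$ are chosen recursively with $\rho_{j-1}\le\rho_j/4$. They are subject to one further condition, \eqref{eq:recursion} below, which bounds $\rho_{-l-1}$ by a positive number depending only on $l$ and $\rho_{-l}$. Write $\rho_\alpha=\rho_{\ell(\alpha)}$ and define
\[
 C=\{x\in X:|b_\alpha^*(x)|\le\rho_\alpha\text{ for all }\alpha\},
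 \qquad
 \Delta_j=\Bigl(\sum_{\ell(\alpha)<j}\sqrt{\rho_\alpha}\Bigr)^2 .
\]
Level $j\ge0$ has $2^{j+1}$ elements, so
\begin{equation}\label{eq:Delta}
 \Delta_j\le4^{2-j}\rho_j\quad(j\ge1),\qquad\Delta_{-l}\le4\rho_{-l-1}\quad(l\ge1).
\end{equation}

From now on, $\norm\cdot$ is an arbitrary equivalent norm on $X$, and nonexpansive mappings and contractions refer to it. After rescaling, $\norm x\le\norm x_0\le\frac12L\norm x$ for some $L\ge2$. In particular $\norm{b_\alpha}\le1$, and
\[
 \norm h\le\hnorm h\le L\norm h\qquad(h\in H).
\]

\begin{proposition}\label{prop:C}
The set $C$ is closed, convex, symmetric and unbounded. Moreover:
\begin{enumerate}
\item[(a)] $C$ contains $\{y\in Y_j:\hnorm y\le\rho_j\}$, and $\dist(x,Y_j)\le\Delta_j$ for $x\in C$.
\item[(b)] If $f\in X^*$, then $f(x)=o(\norm x)$ as $x\to\infty$ in $C$.
\item[(c)] The spaces $Y_j$, $j\ge0$, are $L\Gamma_1$-rigid. Each $Y_{-l}$ is rigid with a constant depending only on $l$ and $L$.
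\end{enumerate}
\end{proposition}

\begin{proof}
The first part of (a) is clear, and it shows that $C$ is unbounded. For the second part, note that $x-\sum_{\ell(\alpha)<j}b_\alpha^*(x)b_\alpha\in Y_j$. Part (b) follows from (a), because $\norm{f|_{Y_j}}\to0$ as $j\to\infty$.

The first claim of (c) is Proposition~\ref{prop:scalar}. If $B$ is a $Y_{-l}$-contraction and $Px=x-\sum_{i\le l}x_i^*(x)x_i$, then $PB$ leaves $H$ invariant, so Proposition~\ref{prop:scalar} applies to $PB$. Finally, $B|_{Y_{-l}}$ differs from $PB|_H\oplus0$ by an operator of rank at most $2l$, whose norm is bounded in terms of $l$ and $L$.
\end{proof}

Consider a box $P=\{x+\sum_it_iw_i:0\le t_i\le1\}$ with finitely many edges $w_i$. For a mapping $F$ on $P$, the \emph{mean increment} $\delta_i$ is the average of $F(z+w_i)-F(z)$ over the face $t_i=0$.

\begin{lemma}\label{lem:linear}
Let $F\colon C\to C$ be nonexpansive, $j\in\Z$, $\sigma>0$ and $0<\theta<1/2$. Suppose that
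\[
 P\subseteq(1-2\theta)C\qquad\text{and}\qquad\{y\in Y_j:\norm y\le\sigma\}\subseteq\theta C.
\]
Then there is a $Y_j$-contraction $B$ such that, for every $i$,
\[
 \norm{Bw_i-\delta_i}\le4\sigma+4\Delta_j\norm{w_i}/\sigma .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of linear contractions $B$ on $X$ with $\norm{Bw_i-\delta_i}\le4\sigma$ for all $i$. It is convex and compact in the weak operator topology. In this proof, $\alpha$ ranges over the indices of level less than $j$. Put $\sigma_\alpha=\sigma\sqrt{\rho_\alpha/\Delta_j}$, so that $\sum\sigma_\alpha=\sigma$.

We claim that for any $y_\alpha\in Y_j$ with $\norm{y_\alpha}\le1$, some $B\in\mathcal B$ satisfies
\begin{equation}\label{eq:test}
 |b_\alpha^*(By_\alpha)|\le2\rho_\alpha/\sigma_\alpha\qquad\text{for all }\alpha .
\end{equation}
For every index $\beta$ choose $0<\tau_\beta\le\theta\rho_\beta/2$, with $\sum\tau_\beta\le\sigma$. Let $(v_k)$ list the vectors $w_i$, $\sigma_\alpha y_\alpha$ and $\tau_\beta b_\beta$. With independent variables $t_k$ uniform on $[0,1]$, put
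\[
 \bar F(z)=\mathbb E\,F\Bigl(z+x+\sum_kt_kv_k\Bigr),\qquad z\in\tfrac\theta2C .
\]
This mapping is nonexpansive. Its derivative in the direction $v_k$ is the expected difference between the values of $F$ at $t_k=1$ and at $t_k=0$. That derivative is continuous in $z$ and belongs to $2C$.

Hence $\bar F$ is $C^1$ near $0$ on the span of any finitely many $v_k$. Its derivative at $0$ is a linear contraction on a dense subspace, and it extends to a contraction $B$ of $X$ with $Bv_k\in2C$. This gives \eqref{eq:test}. The additional vectors move the argument of $F$ by at most $2\sigma$, so $B\in\mathcal B$. The claim is proved.

Next, some $B\in\mathcal B$ satisfies $\norm{b_\alpha^*B|_{Y_j}}\le2\rho_\alpha/\sigma_\alpha$ for all $\alpha$. By compactness it suffices to treat finitely many $\alpha$. If this failed, separation of weak$^*$ compact convex sets in a finite power of $Y_j^*$ would give $y_\alpha\in Y_j$ with
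\[
 \sum b_\alpha^*(By_\alpha)>\sum2\rho_\alpha\norm{y_\alpha}/\sigma_\alpha\qquad\text{for all }B\in\mathcal B,
\]
contrary to the claim.

Extend $b_\alpha^*B|_{Y_j}$ to $\phi_\alpha\in X^*$ with the same norm, and put $Sx=\sum\phi_\alpha(x)b_\alpha$. Then $\norm S\le\eps:=2\Delta_j/\sigma$. Every $b_\alpha^*$ vanishes on $(B-S)Y_j$. So $(B-S)/(1+\eps)$ is a $Y_j$-contraction, and it lies within $2\eps$ of $B$.
\end{proof}

\section{Bounded orbits}\label{sec:bounded}

We need two classical facts about a nonexpansive mapping $T$ of a weakly compact convex set $K$; see \cite{GK}. By Ishikawa's theorem \cite{Ishikawa}, every orbit $(x_n)$ of $(I+T)/2$ satisfies $\norm{Tx_n-x_n}\to0$. If $K$ is minimal among nonempty closed convex invariant sets, the Goebel--Karlovitz lemma says that any sequence in $K$ with $\norm{Tx_n-x_n}\to0$ satisfies $\norm{x_n-x}\to\operatorname{diam}K$ for all $x\in K$.

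\begin{proposition}\label{prop:bounded}
Let $T\colon C\to C$ be nonexpansive. If $T$ has a bounded orbit or a bounded approximate fixed point sequence, then it has a fixed point.
\end{proposition}

\begin{proof}
Let $(z_n)$ be the given sequence. For large $r$, the set $\{x\in C:\limsup\norm{x-z_n}\le r\}$ is nonempty, weakly compact, convex and invariant. It contains a minimal such set $K$. Suppose that $d=\operatorname{diam}K>0$. Choose $l\ge L$ such that $d\ge1/l$ and $\norm x\le l$ on $K$, and put $Y=Y_{-l}$.

We use a small number $\beta\in(0,1/2)$ and then a large integer $m$, both depending only on $l$. The constants in $O(\cdot)$ depend only on $l$, and not on $\beta$ or $m$. Put
\[
 a_i=\beta^{i+1}\quad(1\le i\le m),\qquad\theta=\beta a_m/l^2.
\]
Choose $0<\sigma\le\beta a_m/l$, depending only on $l$ and $\rho_{-l}$, so that the ball of radius $\sigma$ in $Y$ lies in $\theta C$. The remaining condition in the definition of $C$ is
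\begin{equation}\label{eq:recursion}
 \rho_{-l-1}\le\beta\sigma/4\qquad(l\ge2).
\end{equation}
It does not involve the norm or the mapping. By \eqref{eq:Delta}, it gives $\Delta_{-l}\le\beta\sigma$.

Let $(y_k)$ be a subsequence of an orbit of $(I+T)/2$ in $K$, such that $y_k\rightharpoonup w\in K$ and such that $v_k=y_{k+1}-y_k$ has norm at least $d/2$. The coordinates of $y_k-w$ tend to $0$ and are bounded by $2\rho_\alpha$. Therefore $\dist(y_k-w,H)\to0$.

Fix $k$. By Ishikawa's theorem, some iterate $F$ of $(I+T)/2$ satisfies $\norm{Fy_{k+1}-Fy_k}\le\beta d$. Also $\norm{Fy_n-y_n}\to0$. Consider the box in $K$ formed by the points
\[
 z(t)=(1-\beta)(y_k+t_0v_k)+\beta w+\sum_{i=1}^mt_ia_i(y_{n_i}-w),\qquad t\in[0,1]^{m+1},
\]
where the $n_i$ are chosen successively as follows. Let $\bar z_i\in K$ be the mean of $Fz(t_0,\dots,t_{i-1},0,\dots,0)$. Take $n_i$ so large that
\[
 \norm{\bar z_i-y_{n_i}}\ge d-\beta a_id,\qquad\norm{Fy_{n_i}-y_{n_i}}\le\beta a_id,
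\]
and that $y_{n_i}-w$ is within $\beta d$ of a vector $h_i\in H$ orthogonal to $h_1,\dots,h_{i-1}$.

Since $z(t)$ is within $\beta d$ of $y_k+t_0v_k$, we have $\norm{\delta_0}\le3\beta d$. Let $i\ge1$. On the face $t_i=1$, the point $y_{n_i}$ has weight at least $a_i$ in $z(t)$, so
\[
 \norm{Fz(t)-y_{n_i}}\le(1-a_i)d+\beta a_id .
\]
The mean of $F$ on the face $t_i=0$ is within $d\sum_{h>i}a_h\le2\beta a_id$ of $\bar z_i$. Hence $\norm{\delta_i}\ge(1-4\beta)a_id$.

Multiplying the box by $1-2\theta$ changes each mean increment by at most $4\beta a_md$. Lemma~\ref{lem:linear}, applied to the smaller box, gives a $Y$-contraction $B$ with
\[
 \norm{Bv_k}=O(\beta)d,\qquad\norm{Bh_i}\ge(1-O(\beta))d\quad(1\le i\le m).
\]
The $h_i$ are orthogonal, with $\norm{h_i}\le(1+\beta)d$, and $Y$ is rigid. So if $m$ is large enough, one of them satisfies $\norm{Bh_i-c(B)h_i}\le\beta d$. It follows that $|c(B)|\ge1-O(\beta)$. Thus $B_k=B^2$ satisfies
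\[
 \eta(B_k)=O(\beta),\qquad\norm{B_kv_k}=O(\beta)d .
\]

Choose $v_k'\in H$ with $\norm{v_k'-v_k}\to0$, and apply Proposition~\ref{prop:principle} with both sequences equal to $v_k'/\hnorm{v_k'}$. We obtain $1-O(\beta)\le O(\beta)$, which is false if $\beta$ is small enough in terms of $l$. Hence $d=0$.
\end{proof}

\section{The geometry at infinity}

Put $r_n=\sqrt{\Delta_n\rho_n}$ for $n\ge1$. By \eqref{eq:Delta},
\[
 r_n\to\infty,\qquad\Delta_n/r_n\to0,\qquad r_n/\rho_n\to0.
\]
Fix a free ultrafilter $\UU$ on $\N$, and let $\HH$ be the ultraproduct of the spaces $Y_n$, viewed inside the ultrapower of $(X,\norm\cdot)$. It is an infinite-dimensional Hilbert space, with $\norm y\le\hnorm y\le L\norm y$. Each $y\in\HH$ is represented by a bounded sequence $y_n\in Y_n$, and every such sequence is weakly null.

Let $F_n\colon C\to C$ be nonexpansive and $a_n\in\frac12C$. The \emph{blow-down} of $(F_n)$ at $(a_n)$ is the mapping
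\[
 \tilde F\colon\HH\to\HH,\qquad\tilde Fy=\Bigl(\frac{F_n(a_n+r_ny_n)-F_na_n}{r_n}\Bigr)_\UU .
\]
It is well defined by Proposition~\ref{prop:C}(a). It is nonexpansive for $\norm\cdot$ and fixes $0$. If $x_n\in C$ and $\norm{x_n-a_n}=O(r_n)$, then $(x_n-a_n)/r_n$ also represents an element of $\HH$, and its image is represented by $(F_nx_n-F_na_n)/r_n$.

\begin{proposition}\label{prop:derivative}
There is a constant $K_0$, depending only on $L$, with the following property. Let $\tilde F$ be a blow-down and $E\subseteq\HH$ a finite-dimensional subspace. Suppose that the restriction of $I-\tilde F$ to $z+E$ is differentiable at $z$, with derivative $A\colon E\to\HH$. Then for some $\eta\ge0$,
\[
 \snorm{A-\eta I}\le K_0\eta .
\]
\end{proposition}

\begin{proof}
Let $(w_i)$ be an orthonormal basis of $E$, with orthonormal representatives $w_{i,n}\in Y_n$. Fix $\eps>0$. For small $\gamma>0$, the mean increments of $\tilde F$ on the box with vertex $z$ and edges $\gamma w_i$ are within $\gamma\eps$ of $\gamma(w_i-Aw_i)$.

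Choose $j\ge1$ such that $\sigma=\rho_j/(8L)$ satisfies $4\Delta_j/\sigma\le\eps$. For large $n$, the box with vertex $a_n+r_nz_n$ and edges $\gamma r_nw_{i,n}$ lies in $\frac34C$. Lemma~\ref{lem:linear}, with $\theta=1/8$, gives $Y_j$-contractions $B_n$ such that
\[
 \norm{(B_nw_{i,n})_\UU-(w_i-Aw_i)}\le2\eps .
\]
Put $\eta=\lim_\UU\eta(B_n)\in[0,2]$. Let $\hat N$ be the operator on $E$ induced by the $N(B_n)$, with values in the ultrapower of $Y_j$. Then $\hat N$ is within $O(\eps)$ of $A-\eta I$, where the constant depends on $L$ and $\dim E$.

Let $\Gamma=L\Gamma_1$, and let $\kappa$ be the corresponding integer. Proposition~\ref{prop:principle}, applied along a subsequence realizing the ultralimits, gives $|\ip{\hat Nv}{f}|\le2\kappa\eta$ for unit vectors $v\in E$ and $f\in\HH$. Since $A-\eta I$ takes values in $\HH$, it follows that $s_1(\hat N)\le2\kappa\eta+O(\eps)$. Lemma~\ref{lem:resolvent} now yields
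\[
 \snorm{A-\eta I}\le4\Gamma(\kappa+1)\eta+O(\eps).
\]
Let $\eps\to0$ along a sequence for which $\eta$ converges.
\end{proof}

This estimate leads to a Harnack inequality and to unique continuation. Fix an integer $m$ with $K_0m^{-1/q}\le1/(2L)$. A set is \emph{$b$-dense} in a ball if each point of the ball is within $\hnorm\cdot$-distance $b$ of the set.

\begin{proposition}\label{prop:UC}
Let $\tilde F$ be a blow-down and $W=I-\tilde F$. Let $u_1,\dots,u_m\in\HH$ be nonzero orthogonal vectors with span $E$, and let $g_i$ norm $u_i$.
\begin{enumerate}
\item[(a)] If $g_i(W(x+su_i)-W(x))=0$ for all $x\in E$, $s\in\R$ and $i\le m$, then $\tilde F=I$.
\item[(b)] Suppose that $g_i(W(x+su_i)-W(x))\le0$ whenever $i\le m$, $s\ge0$, and $x$ is a nonnegative combination of $u_1,\dots,u_{i-1}$. Then the range of $\tilde F$ is $(4Lm+1)$-dense in balls of arbitrarily large radius.
\item[(c)] If, for some $b>0$, the fixed points of $\tilde F$ are $b$-dense in balls of arbitrarily large radius, then $\tilde F=I$.
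\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\hnorm{u_i}=1$. The mapping $W$ is $2L$-Lipschitz for $\hnorm\cdot$. By Rademacher's theorem for Hilbert-valued mappings \cite{BL}, it is differentiable almost everywhere on each finite-dimensional affine subspace. Put
\[
 \tau=\frac1m\sum_i\ip{\partial_{u_i}W}{u_i}.
\]
Let $x,v\in\HH$. At almost every point of $x+E+\R v$, Proposition~\ref{prop:derivative} gives $\eta\ge0$ with
\[
 \hnorm{\partial_vW}\le(K_0+1)\eta\hnorm v,\qquad\frac1m\sum_i\hnorm{\partial_{u_i}W-\eta u_i}\le\frac{\eta}{2L}.
\]
In particular $\eta/2\le\tau\le3\eta/2$. Put $K_1=2(K_0+1)$. Since $g_i(u_i)\ge1/L$, we obtain almost everywhere
\begin{equation}\label{eq:pointwise}
 \hnorm{\partial_vW}\le K_1\tau\hnorm v,\qquad0\le\tau\le\frac{3L}m\sum_ig_i(\partial_{u_i}W).
\end{equation}

For $\theta>0$, let $\mu$ be the probability measure on $E$ with density proportional to $e^{-\hnorm s/\theta}$. Then $\int\hnorm s\,d\mu=m\theta$. Integration by parts gives
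\[
 \Theta(x):=\int\tau(x+s)\,d\mu(s)=\frac1{m\theta}\int\Bigl\langle W(x+s),\frac s{\hnorm s}\Bigr\rangle\,d\mu(s).
\]
Differentiating the last expression and using \eqref{eq:pointwise}, we get, for almost every $t$,
\[
 \Bigl|\frac d{dt}\Theta(x+tv)\Bigr|\le\frac{K_1\hnorm v}{m\theta}\,\Theta(x+tv).
\]
Hence $\Theta(x+tv)\le e^{K_1\hnorm v/(m\theta)}\Theta(x)$ for $0\le t\le1$.

The average $\int W(\cdot+s)\,d\mu(s)$ is within $2Lm\theta$ of $W$. By \eqref{eq:pointwise}, its derivative in the direction $v$ is at most $K_1\hnorm v\Theta$. Therefore
\begin{equation}\label{eq:harnack}
 \hnorm{W(x+v)-W(x)}\le4Lm\theta+K_1\hnorm v\,e^{K_1\hnorm v/(m\theta)}\,\Theta(x).
\end{equation}
The same inequality holds for every finite-dimensional $E$ of dimension $m'\ge m$, with $m'$ in place of $m$.

(a) By \eqref{eq:pointwise}, $\Theta(0)=0$ for every $\theta$. Letting $\theta\to0$ in \eqref{eq:harnack} gives $W(v)=W(0)=0$.

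(b) Take $\theta=1$ and $M\ge2$. Consider the box
\[
 Q=\Bigl\{\sum_ix_iu_i:0\le x_i\le M^{m+1-i}\Bigr\}.
\]
The average of $g_i(\partial_{u_i}W(x+s))$ over $x\in Q$ equals the average, over the face $x_i=0$, of
\[
 M^{-(m+1-i)}g_i\bigl(W(x+s+M^{m+1-i}u_i)-W(x+s)\bigr).
\]
If $x+s$ is replaced by $\sum_{h<i}x_hu_h$, this expression becomes nonpositive by hypothesis. The replacement changes it by at most $4(m+\hnorm s)/M$.

Integrating in $s$ and using \eqref{eq:pointwise}, we find that the average of $\Theta$ over $Q$ is at most $24Lm/M$. So $\inf\Theta=0$. By \eqref{eq:harnack}, for every $r>0$ there is an $x$ such that
\[
 \hnorm{\tilde F(x+v)-\tilde Fx-v}\le4Lm+1\qquad(\hnorm v\le r).
\]

(c) Take a ball with centre $x$ and radius $1+3Lb$ in which the fixed points are $b$-dense. Suppose that $\hnorm{a-x}\le1$ and $\tilde Fa\ne a$, and put $e=(\tilde Fa-a)/\norm{\tilde Fa-a}$. There is a fixed point $p$ with $\norm{a-p-3be}\le b$. If $g$ norms $a-p$, then $2b\le g(a-p)\le3b\,g(e)+b$, so $g(e)>0$. Hence
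\[
 \norm{\tilde Fa-p}\ge g(a-p)+g(\tilde Fa-a)>\norm{a-p},
\]
which is impossible. Thus $W$ vanishes on the unit ball about $x$.

Given $v$, use \eqref{eq:harnack} with a subspace of dimension $m'>\max\{m,2K_1\hnorm v\}$. Since $\tau\le2L$,
\[
 \Theta(x)\le2L\,\mu\{\hnorm s\ge1\}\le2L\,2^{m'}e^{-1/(2\theta)}.
\]
Letting $\theta\to0$ gives $W(x+v)=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $T\colon C\to C$ is nonexpansive and has no fixed point. Write $d(x)=\norm{Tx-x}$.

\smallskip
\emph{Resolvents and the flow.}
For $\lambda>0$, let $J_\lambda x\in C$ be the solution of $z=x+\lambda(Tz-z)$. It exists by Banach's theorem, the mapping $J_\lambda$ is nonexpansive, and
\[
 \lambda\,d(J_\lambda x)=\norm{J_\lambda x-x}\le\lambda\,d(x).
\]
Put $z_\lambda=J_\lambda0$. Proposition~\ref{prop:bounded} implies that $\norm{z_\lambda}\to\infty$. So $z_\lambda/\norm{z_\lambda}\rightharpoonup0$, by Proposition~\ref{prop:C}(b). For $\mu<\lambda$ we have $z_\lambda=J_\mu((1-\mu/\lambda)z_\lambda)$, whence
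\begin{equation}\label{eq:resolvent}
 \norm{z_\lambda-z_\mu}\le(1-\mu/\lambda)\norm{z_\lambda}.
\end{equation}
Let $f_\lambda$ norm $z_\lambda$. Fix a sequence $\Lambda$ of parameters tending to infinity along which $f_\lambda$ converges weak$^*$ to some $f$. By \eqref{eq:resolvent}, $f_\lambda(z_\mu)\ge\mu\,d(z_\lambda)$. Hence $d(z_\lambda)$ is nonincreasing, and its limit is at most $f(z_\mu)/\mu$ for every $\mu$. Since $f(z_\mu)=o(\norm{z_\mu})=o(\mu)$, we conclude that $d(z_\lambda)\to0$.

The equation $x'=Tx-x$ generates a continuous semigroup $(S_t)_{t\ge0}$ of nonexpansive self-mappings of $C$. Indeed, it is equivalent to
\[
 S_tx=e^{-t}x+\int_0^te^{s-t}TS_sx\,ds,
\]
and one applies Picard iteration and Gronwall's inequality. We have
\[
 \norm{S_tx-x}\le t\,d(x),\qquad\norm{S_tx-x-t(Tx-x)}\le t^2d(x).
\]
The first inequality and $\inf d=0$ give $\norm{S_t0}=o(t)$. The second shows that $S_{1/2}$ has no fixed point. By Proposition~\ref{prop:bounded}, the orbit $(S_t0)$ is unbounded.

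The means $\Phi_tx=\frac1t\int_0^tS_sx\,ds$ are nonexpansive self-mappings of $C$, and
\begin{equation}\label{eq:collapse}
 \norm{\Phi_tS_sx-\Phi_tx}=\frac1t\Bigl\lVert\int_0^s(S_\sigma S_tx-S_\sigma x)\,d\sigma\Bigr\rVert\le\frac st\norm{S_tx-x}.
\end{equation}

\smallskip
\emph{Step 1: the flow is close to the identity at large scales.}
Put
\[
 \eps_n=r_n^{-1}\sup\{\norm{S_tx-x}:t\le r_n,\ x\in C,\ \norm x\le3r_n\}.
\]
We show that $\lim_\UU\eps_n=0$.

Let $\lambda_n=r_n/\sqrt{d(z_{r_n})}$, so that $r_n=o(\lambda_n)$ and $\norm{z_{\lambda_n}}=o(r_n)$. Let $\tilde J$ be the blow-down of $(J_{\lambda_n})$ at $0$. For arbitrary $t_n\le r_n$, let $\tilde S$ be the blow-down of $(S_{t_n})$ at $0$. Both sequences move $0$ by $o(r_n)$. If $x_n\in C$ and $\norm{x_n}=O(r_n)$, then $d(J_{\lambda_n}x_n)=O(r_n/\lambda_n)\to0$. Therefore $\tilde S$ fixes the range of $\tilde J$.

For each $n$, choose points $y_{1,n},\dots,y_{m,n}$ successively among the $z_\lambda$, $\lambda\in\Lambda$, with increasing parameters. Write $g_{i,n}$ for the corresponding functionals $f_\lambda$, and put $u_{i,n}=y_{i,n}/\norm{y_{i,n}}$. Taking the parameters large enough, we can ensure that:
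\begin{itemize}
\item $\norm{y_{i,n}}\ge nr_n$ and $\lambda_nd(y_{i,n})\le1$;
\item the $u_{i,n}$ are within $1/n$ of mutually orthogonal vectors of $Y_n$;
\item $|g_{i,n}-f|\le1$ on the compact set $J_{\lambda_n}(\operatorname{conv}\{0,y_{1,n},\dots,y_{i-1,n}\})$.
\end{itemize}
In the ultraproduct we obtain orthogonal vectors $u_i\in\HH$, with $\norm{u_i}=1$, and functionals $g_i$ norming them.

Let $s_1,\dots,s_{i-1},s\ge0$, and put
\[
 x_n=r_n\sum_{h<i}s_hu_{h,n},\qquad x_n'=x_n+r_nsu_{i,n}.
\]
For large $n$, the point $x_n$ lies in the convex hull above. So Proposition~\ref{prop:C}(b) gives
\[
 g_{i,n}(J_{\lambda_n}x_n)\le f(J_{\lambda_n}x_n)+1=o(r_n).
\]
Also $x_n'=\sum_{h\le i}\alpha_hy_{h,n}$ with $\alpha_h\ge0$ and $\sum\alpha_h\le1$. By \eqref{eq:resolvent} and convexity,
\[
 \norm{y_{i,n}-x_n'}\le(1-\alpha_i)\norm{y_{i,n}}=\norm{y_{i,n}}-r_ns .
\]
Since $J_{\lambda_n}$ moves $y_{i,n}$ by at most $1$, it follows that $g_{i,n}(J_{\lambda_n}x_n')\ge r_ns-1$.

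Thus $\tilde J$ satisfies the hypothesis of Proposition~\ref{prop:UC}(b). Part (c) of that proposition then gives $\tilde S=I$. As the times $t_n\le r_n$ were arbitrary, $\lim_\UU\eps_n=0$.

\smallskip
\emph{Step 2: distant points that hardly move.}
We shall use the following consequence of nonexpansiveness: if $F$ is nonexpansive and $g$ norms $u$, then
\begin{equation}\label{eq:monotone}
 s\mapsto g\bigl((I-F)(x+su)\bigr)\quad\text{is nondecreasing.}
\end{equation}

Fix $n$. Choose $s_n$ with $\norm{S_{s_n}0}=r_n$, and then a new time $t_n>0$ with $s_n\norm{S_{t_n}0}\le t_n$. Put $h=nr_n$. By Step~1, there are arbitrarily large $N$ with $\eps_N$ arbitrarily small. Take such an $N\ge n$, and put $R=r_N$. We require
\[
 2mh\le R\le\rho_N/6,\qquad t_n\eps_N\le1 .
\]
Let $e_1,\dots,e_m\in Y_N$ be orthonormal, and let $g_i$ now norm $e_i$. The mapping $W_R=I-\Phi_R$ is bounded by $\eps_NR$ on $\{x\in C:\norm x\le3R\}$. For $a\in Y_N$ with $\hnorm a\le2R$, define
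\[
 \mathcal D(a)=\sum_{i=1}^m\sum_xg_i\bigl(W_R(a+x+he_i)-W_R(a+x-he_i)\bigr),
\]
where $x$ runs over the combinations of $e_1,\dots,e_m$ with integer coefficients in $[-h,h]$. All terms are nonnegative, by \eqref{eq:monotone}, and their number does not depend on $N$.

Average a term over the cube with centre $\pm Re_l$ and edges of length $2R/(mn)$ parallel to the $e_i$. The integral in the direction $e_i$ telescopes, so the average is at most $2hmn\,\eps_N$. If $\eps_N$ is small enough, we therefore find points $a_1,\dots,a_m\in Y_N$ with
\begin{equation}\label{eq:good}
 \hnorm{a_l-Re_l}\le R/n,\qquad\mathcal D(a_l)+\mathcal D(-a_l)\le1 .
\end{equation}

Now let $n$ vary, and write $R_n$ and $a_{l,n}$ for the objects just chosen. Consider the blow-down of $(\Phi_{R_n})$ at $(a_{l,n})$ or at $(-a_{l,n})$. By \eqref{eq:monotone} and \eqref{eq:good}, it satisfies the hypothesis of Proposition~\ref{prop:UC}(a), with the vectors and functionals induced by the $e_i$ and $g_i$. Hence it is the identity.

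Let $y\in\HH$ and $x_n=\pm a_{l,n}+r_ny_n$. We claim that
\begin{equation}\label{eq:still}
 \lim_\UU\ r_n^{-1}\sup_{s\le t_n}\norm{S_sx_n-x_n}=0 .
\end{equation}
Otherwise, by continuity, there are $\eps>0$ and times $\sigma_n\le t_n$ such that $\norm{S_{\sigma_n}x_n-x_n}=\eps r_n$ for $\UU$-almost all $n$. By \eqref{eq:collapse},
\[
 \norm{\Phi_{R_n}S_{\sigma_n}x_n-\Phi_{R_n}x_n}\le t_n\eps_N\le1 .
\]
The blow-down would then identify two distinct points. This proves \eqref{eq:still}.

\smallskip
\emph{Step 3: return to the origin.}
Let $\tilde\Phi$ be the blow-down of $(\Phi_{t_n})$ at $0$, and let $\phi_{l,n}$ norm $a_{l,n}$. For $y\in\HH$, consider the function
\[
 s\mapsto\phi_{l,n}\bigl((I-\Phi_{t_n})(r_ny_n+sa_{l,n})\bigr),\qquad-1\le s\le1 .
\]
It is nondecreasing by \eqref{eq:monotone}. By \eqref{eq:still}, its values at $s=\pm1$ are $o(r_n)$ along $\UU$, and so is its value at $s=0$. Thus the induced functionals $\phi_l$ vanish on the range of $I-\tilde\Phi$.

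These functionals norm the vectors $(a_{l,n}/R_n)_\UU$, which are orthonormal by \eqref{eq:good}. Proposition~\ref{prop:UC}(a) gives $\tilde\Phi=I$.

On the other hand, $S_{s_n}0/r_n$ represents a vector $y\in\HH$ with $\norm y=1$. By \eqref{eq:collapse} and the choice of $t_n$,
\[
 \norm{\Phi_{t_n}S_{s_n}0-\Phi_{t_n}0}\le1,
\]
so $\tilde\Phi y=0$. This contradiction shows that $T$ has a fixed point.
\end{proof}

The space $X$ contains the spaces $\ell_\infty^n$ uniformly, so it is not superreflexive. We do not know whether Theorem~\ref{thm:main} holds for some superreflexive space.

\section*{AI disclosure}
This manuscript, including its proofs, was produced by an AI system and has not been refereed.

\end{document}
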